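# Thermodynamic functions within the self-consistent van Hove BCS model: Number and size of the specific heat jumps.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixing of s- and d-wave gaps on the square lattice is treated by minimizing the BCS free energy, with the exact density of states and at all temperatures. With the Fermi level at the van Hove singularity, we prove for all couplings and cut-offs that the specific heat has one or two jumps, and we give the exact criterion for the second. At equal $T_c$ the d-wave jump is always smaller than the s-wave one. At weak coupling the second jump is suppressed, relative to the first, by a factor $1/\ln(t/T_c)$ or more. A displacement of the Fermi level of order $T_c$ changes the count: the $s+id$ phase can then be reentrant, and at least three jumps occur.

## 1. Introduction.

A double transition in the specific heat is the most direct thermodynamic sign of a gap with two components. In layered materials the Fermi level often lies close to a van Hove singularity (vHs), where the density of states varies strongly on the scale of $T_c$. It is therefore important to know how many transitions BCS theory allows in this situation, and how visible they are.

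Quesada, Peña and Trallero-Giner [1] computed the specific heat of a van Hove superconductor with an $s+id$ gap. They prescribed the two transition temperatures and the temperature dependence of both components. They found a double peak, and a d-wave jump larger than the s-wave one. For an isotropic Fermi liquid, Musaelian et al. [2] had shown that the stable mixture is $s+id$ and that it is reached through second order transitions. Self-consistent lattice solutions, several with two jumps, were obtained numerically in Refs. [3–6]. The calculations of Ref. [7] show that further transitions appear when p-wave channels are added. Close to $T_c$, multicomponent Ginzburg–Landau theory was derived rigorously in Ref. [8]. Røising et al. [9] expressed the ratio of the two jumps through Fermi surface averages and Ginzburg–Landau coefficients. They observed that it is small when both components have a similar shape near van Hove points.

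To our knowledge, none of this work decides whether the mixed phase of the lattice model, once entered, survives down to $T=0$. Nor does it bound the number of transitions. Here the number is determined exactly at the van Hove filling, for arbitrary couplings, and the bound obtained is shown to fail arbitrarily close to that filling. All results concern the two-channel mean-field theory, and none relies on numerical computation.

Section 2 introduces the model and characterizes its equilibrium state. Section 3 determines the number of jumps, then their sizes, and finally the effect of moving the Fermi level. Section 4 contains the conclusions.

## 2. Self-consistent model for a mixture of gap symmetries.

We set $k_B=4t=1$ and write
$$\varepsilon=-\tfrac12(\cos k_x+\cos k_y),\quad \xi=\varepsilon-\mu,\quad \phi=\tfrac12(\cos k_x-\cos k_y),\quad Y=\phi^2,\quad W=1-Y .$$
The vHs lies at the Fermi level when $\mu=0$. The interaction $-V_s-V_d\phi_k\phi_{k'}$, with $V_s,V_d>0$, acts in the shell $|\xi|<\omega_c\le1$. Ref. [1] corresponds to $\mu=0$ and $\omega_c=0.035$. At $\mu=0$, the value $\omega_c=1$ means no cut-off.

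Let $\langle f\rangle$ be the integral of $f$ over the shell with measure $d^2k/(2\pi)^2$. The equilibrium gap $\Delta_s+\Delta_d\phi$ minimizes
$$\Omega=\frac{|\Delta_s|^2}{V_s}+\frac{|\Delta_d|^2}{V_d}-2T\Big\langle\ln\Big(2\cosh\frac{E}{2T}\Big)\Big\rangle+\Omega_0(T),\qquad E^2=\xi^2+|\Delta_s+\Delta_d\phi|^2, \tag{1}$$
where $\Omega_0$ is the analytic contribution of the states outside the shell.

With $u=E^2$ and $\omega_n=(2n+1)\pi T$, $n\in\mathbb Z$, define
$$K(T,u)=\frac{\tanh(E/2T)}{2E},\quad A=-\partial_TK=\frac{\operatorname{sech}^2(E/2T)}{4T^2},\quad B=-\partial_uK=T\sum_n\frac1{(\omega_n^2+u)^2}.$$
We write $A(u)$ and $B(u)$ when $T$ is fixed. Both are positive and decreasing in $u$. Their ratio is also strictly decreasing, since
$$\frac AB=12T\,r(E/T),\qquad r(w)=\frac{w^3/6}{\sinh w-w}=\Big(1+\frac{w^2}{20}+\frac{w^4}{840}+\dots\Big)^{-1}. \tag{2}$$
We have $\int_0^\infty A(a^2)da=1/(2T)$ and $\int_0^\infty B(a^2)da=7\zeta(3)/(16\pi^2T^2)$. Because $A/B$ decreases, for every $\ell>0$
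$$\int_0^\ell A(a^2)\,da\ge\frac{12T}{\kappa}\int_0^\ell B(a^2)\,da,\qquad \kappa=\frac{21\zeta(3)}{2\pi^2}<1.28 . \tag{3}$$
The product formula $\cosh(\sqrt u/2T)=\prod_{n\ge0}(1+u/\omega_n^2)$ gives
$$A(u+v)\ge A(u)\operatorname{sech}^2(\sqrt v/2T),\qquad v\ge0. \tag{4}$$
We shall often use Chebyshev's inequality: two decreasing functions have nonnegative covariance under any probability measure.

**The equilibrium state.** Put $x=|\Delta_s|^2$, $y=|\Delta_d|^2$ and $z=\operatorname{Re}\Delta_s\bar\Delta_d$, so that $u=\xi^2+x+yY+2z\phi$. Since $B>0$, $\Omega$ is strictly convex in $(x,y,z)$, and it grows at infinity. The exchange $k_x\leftrightarrow k_y$ makes it even in $z$. The minimum therefore has $z=0$, so any mixture is of the type $s\pm id$.

The minimizing pair $(x,y)$ is unique, and hence continuous in $T$. It is characterized by
$$\langle K\rangle\le V_s^{-1}\ \ (\text{equality if }x>0),\qquad \langle YK\rangle\le V_d^{-1}\ \ (\text{equality if }y>0). \tag{5}$$
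This reduction is only a tool, and we claim no novelty for it. Related minimality criteria appear in Ref. [10], and convexity in squared amplitudes is used for Eliashberg theory in Ref. [11].

The bare temperatures $T_s$ and $T_d$ are defined by $\langle K(T_s,\xi^2)\rangle=V_s^{-1}$ and $\langle YK(T_d,\xi^2)\rangle=V_d^{-1}$. Then $T_c=\max(T_s,T_d)$. There are two pure branches:

- For $T\le T_s$, the *s-branch* is the solution of $\langle K\rangle=V_s^{-1}$ with $y=0$. On it we put $\chi_d(T)=\langle YK\rangle$.
- For $T\le T_d$, the *d-branch* is the solution of $\langle YK\rangle=V_d^{-1}$ with $x=0$. On it we put $\chi_s(T)=\langle K\rangle$.

By the implicit function theorem both branches are analytic for $T>0$, and they are continuous at $T=0$. By Eq. (5), the s-branch is the equilibrium exactly when $\chi_d\le V_d^{-1}$, and the d-branch exactly when $\chi_s\le V_s^{-1}$. If neither is the equilibrium and $T<T_c$, the state is mixed. Implicit differentiation gives
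$$-\frac{d\chi_d}{dT}=D_s\equiv\langle YA\rangle-\frac{\langle A\rangle\langle YB\rangle}{\langle B\rangle},\qquad -\frac{d\chi_s}{dT}=D_d\equiv\langle A\rangle-\frac{\langle YA\rangle\langle YB\rangle}{\langle Y^2B\rangle}, \tag{6}$$
evaluated on the s- and d-branch respectively. Cooling enhances the subdominant susceptibility, while the growth of the dominant gap reduces it. The number of transitions depends on which effect wins.

**Densities of states.** Put $a=|\varepsilon|$ and $b=|\phi|$. Changing variables from $(\cos k_x,\cos k_y)$, the pair $(\varepsilon,\phi)$ has density $2\rho/\pi^2$, where
$$\rho(a,b)=\big[((1-b)^2-a^2)((1+b)^2-a^2)\big]^{-1/2},\qquad a+b<1. \tag{7}$$
This function is symmetric in $a,b$ and increasing in $a$, and $\rho(0,b)=1/W$.

Let $n_j(a)=\int_0^{1-a}b^{2j}\rho\,db$ and $X=a^2$. Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $\sqrt{1-X}$. Then
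$$n_0=\tfrac12\mathbf K,\qquad n_1=\tfrac12(1+X)\mathbf K-\mathbf E,\qquad 3n_2=4(1+X)n_1-(1-X)^2n_0 . \tag{8}$$
The first two relations follow from $b=(1-a)\sigma$ and Landen's transformation. The third follows by integrating $\partial_b(b/\rho)$.

At fixed $a$, the variable $\sigma\in(0,1)$ has density proportional to $[(1-\sigma^2)(1-k^2\sigma^2)]^{-1/2}$, with $k=(1-a)/(1+a)$. Raising $k$ shifts weight to larger $\sigma$, and at $k=0$ the mean of $\sigma^2$ is $1/2$. Hence the conditional moments $m_j=n_j/n_0$ satisfy
$$m_1(a)\ \text{is strictly decreasing},\qquad m_1(a)\ge\tfrac12(1-a)^2 . \tag{9}$$

## 3. Thermodynamic Functions.

The specific heat is $C=-T\,d^2\Omega/dT^2$ at fixed $\mu$. For $\mu=0$ it is also the specific heat at fixed density, by particle-hole symmetry. Within each phase it is analytic and equals
$$C=-T\,\partial_T^2\Omega+T\,\mathbf a\cdot M^{-1}\mathbf a,\qquad \mathbf a=\begin{pmatrix}\langle A\rangle\\ \langle YA\rangle\end{pmatrix},\quad M=\begin{pmatrix}\langle B\rangle&\langle YB\rangle\\ \langle YB\rangle&\langle Y^2B\rangle\end{pmatrix},$$
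where $\mathbf a$ and $M$ are restricted to the nonzero components of $(x,y)$. The first term is continuous in $T$. The jump $\Delta C_1$ at $T_c$ is therefore
$$\Delta C_s=T_c\frac{\langle A\rangle^2}{\langle B\rangle}\qquad\text{or}\qquad \Delta C_d=T_c\frac{\langle YA\rangle^2}{\langle Y^2B\rangle}, \tag{10}$$
according to the symmetry that condenses. At a boundary $T_2$ between the pure phase $i\in\{s,d\}$ and the mixed phase, the mixed side has the larger specific heat, by the amount
$$\Delta C_2=T_2\frac{D_i^2}{S_i},\qquad S_s=\frac{\det M}{\langle B\rangle}>0,\quad S_d=\frac{\det M}{\langle Y^2B\rangle}>0. \tag{11}$$

### Number of jumps at the van Hove filling.

**Theorem 1.** *Let $\mu=0$, with arbitrary $V_s,V_d>0$ and $0<\omega_c\le1$. Then $D_s>0$ and $D_d>0$ along the whole of the respective branches. Consequently:*

*(i) If $T_d>T_s$ and $V_s\chi_s(0)\le1$, the gap is pure d-wave for all $T<T_c$, and $C$ has exactly one jump.*

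*(ii) If $T_d>T_s$ and $V_s\chi_s(0)>1$, the equation $V_s\chi_s(T)=1$ has a unique root $T_2$, and $0<T_2<T_s$. The gap is pure d-wave for $T_2\le T<T_c$ and $s\pm id$ for all $T<T_2$. The specific heat has exactly two jumps, given by Eqs. (10) and (11).*

*(iii) If $T_s>T_d$, the same statements hold with s and d exchanged.*

*(iv) If $T_s=T_d$, the gap is $s\pm id$ for all $T<T_c$, and $C$ has exactly one jump.*

*Proof.* We first derive (i)–(iv) from the two inequalities. Let $T_d\ge T_s$. For $T<T_s$ we have $\chi_d(T)>\chi_d(T_s)\ge V_d^{-1}$, so the s-branch is never the equilibrium. The d-branch is the equilibrium exactly while the strictly monotone function $\chi_s$ does not exceed $V_s^{-1}$. For $T_s\le T<T_d$ this holds strictly, because $\chi_s(T)<\langle K(T,\xi^2)\rangle\le V_s^{-1}$. If $T_s=T_d$, it fails at once below $T_c$. The jump (11) is nonzero because $D_d>0$. The case $T_s>T_d$ is symmetric.

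On the s-branch, $D_s/\langle B\rangle$ is the covariance of $A/B$ and $m_1$ under the normalized weight $Bn_0\,da$. Both functions are strictly decreasing in $a$, by Eqs. (2) and (9). Hence $D_s>0$.

On the d-branch this argument is not available, since $u=a^2+yb^2$ depends on both variables. We prove $D_d>0$ for all $T>0$ and $y\ge0$ in four steps. Put
$$c=\frac{\langle Y^2B\rangle}{\langle YB\rangle}\in(0,1),\qquad h=\sqrt c,\qquad w=\frac{\sqrt{yc}}{T},\qquad \lambda=\max\{1,(4h)^{-1/4}\},\qquad \tau=\frac bh .$$
Then $cD_d=\langle A(c-Y)\rangle$ and $\langle YB(Y-c)\rangle=0$.

*Step 1: removal of the region $Y>c$.* In this region $u\ge yc$, so $A\le12Tr(w)\,BY/c$. Also $\langle YB(Y-c)_+\rangle=\langle YB(c-Y)_+\rangle$. Therefore
$$cD_d\ge\big\langle(c-Y)_+\,[A-12Tr(w)\,\tau^2B]\big\rangle . \tag{12}$$

*Step 2: bounds on the density.* At fixed $b$, the variable $a$ runs from $0$ to $\ell(b)=\min(\omega_c,1-b)$. The function $W\rho$ increases in $a$ from the value 1. Its mean over $[0,1-b]$ is the elliptic integral $\mathbf K(k)$, now of modulus $k=(1-b)/(1+b)$, and its mean over $[0,\ell]$ is no larger. By Chebyshev's inequality, every decreasing $f\ge0$ satisfies
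$$\int_0^\ell f\,da\le W\int_0^\ell f\rho\,da\le\mathbf K(k)\int_0^\ell f\,da . \tag{13}$$
The arithmetic-geometric mean formula gives
$$\mathbf K(k)\le\tfrac\pi2(1-k^2)^{-1/4}=\tfrac\pi2(1+b)^{1/2}(4b)^{-1/4}.$$
Since $\mathbf K(k)$ decreases with $b$, we may apply this bound at $b=\tau\min(h,1/4)$. The result is
$$\mathbf K(k)\le1.76\,\lambda\,\tau^{-1/4}\qquad(0<\tau<1). \tag{14}$$

*Step 3: a sufficient condition.* Let $F(b)=\int_0^{\ell(b)}B(a^2)\,da$, which is nonincreasing in $b$. In Eq. (12), bound the $A$ term from below by Eqs. (13), (4) and (3). Bound the $B$ term from above by Eqs. (13), (14) and $B(a^2+yb^2)\le B(a^2)$. This yields
$$cD_d\ge\frac{96Th}{\pi^2}\int_0^1F(h\tau)\,\frac{c-h^2\tau^2}{1-h^2\tau^2}\Big[\frac1\kappa\operatorname{sech}^2\frac{w\tau}2-1.76\,\lambda\,r(w)\,\tau^{7/4}\Big]d\tau .$$
The factor before the bracket is positive and decreasing in $\tau$, and the bracket is decreasing. By Chebyshev's inequality it suffices that the bracket have a positive integral, that is,
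$$0.64\,\kappa\,\lambda\,q(w)<1,\qquad q(w)=r(w)\,\frac w2\coth\frac w2 .$$
As $0.64\times1.28\times1.2<1$, it is enough to show that $\lambda q(w)\le1.2$.

For all $w$,
$$q(w)\le\frac{1+w^2/12}{1+w^2/20+w^4/840}<1.2,$$
because the quadratic $\frac15-\frac7{300}w^2+\frac1{700}w^4$ in $w^2$ has negative discriminant. This settles the case $h\ge1/4$, where $\lambda=1$.

Eq. (2) also gives $w^2r(w)\le(1/20+2/\sqrt{840})^{-1}<8.41$. Moreover $\coth(w/2)<1.051$ for $w\ge3.7$. Hence, if $w>3.7\lambda$, then $\lambda q(w)<4.42\lambda/w<1.2$.

*Step 4: $h<1/4$ implies $w>3.7\lambda$.* Suppose instead that $w\le3.7\lambda$, and put
$$\eta=\frac{\pi}{3.7\lambda}<1,\qquad G(\tau)=\int_0^{\omega_c}B(a^2+w^2T^2\tau^2)\,da .$$
The Matsubara sum shows, term by term, that $(\pi^2+w^2\tau^2)^2G$ is nondecreasing in $\tau$. Since $w\eta\le\pi$, the function $g(\tau)=(\eta^2+\tau^2)^2G(\tau)$ is nondecreasing too.

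For $\tau>1$, Eq. (13) and $\ell/\omega_c\ge1-b$ give $\int_0^\ell B\rho\,da\ge G/(1+b)$. For $\tau<1$, Eqs. (13), (14) and $W>15/16$ give $\int_0^\ell B\rho\,da\le\frac{16}{15}1.76\,\lambda\,\tau^{-1/4}G$. Therefore
$$0=\langle YB(Y-c)\rangle\ge\frac{8h^5}{\pi^2}\,g(1)\,(I_+-I_-),$$
where
$$I_+=\int_1^{1/h}\frac{\tau^2(\tau^2-1)\,d\tau}{(\eta^2+\tau^2)^2(1+h\tau)},\qquad I_-=\frac{16}{15}\,1.76\,\lambda\int_0^1\frac{\tau^{7/4}(1-\tau^2)}{(\eta^2+\tau^2)^2}\,d\tau .$$
From $(\eta^2+\tau^2)^2\ge4\eta^2\tau^2$ we obtain
$$I_-\le\frac{16}{15}\,1.76\,\lambda\,\frac{32}{33}\,\frac1{4\eta^2}<0.64\,\lambda^3 .$$
The function $\tau^2(\tau^2-1)/(1+\tau^2)^2$ increases for $\tau>1$. It equals $0.48$ at $\tau=2$ and $0.72$ at $\tau=3$. Now $\tau\ge4b$ and $1/h=4\lambda^4$. Keeping only the ranges $\frac12<b<\frac34$ and $\frac34<b<1$ gives
$$I_+\ge4\lambda^4\big(0.48\ln\tfrac76+0.72\ln\tfrac87\big)>0.68\,\lambda^4 .$$
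Thus $I_+>I_-$, a contradiction. Hence $\lambda q(w)\le1.2$ in all cases, and $D_d>0$. ∎

The double peak of Ref. [1] is thus the most that can happen at the van Hove filling. Whether it occurs is decided by a single integral at $T=0$. The critical field, defined by $H_c^2/8\pi=\Omega_{\rm normal}-\Omega$, has a continuous slope at $T_2$. Its second derivative jumps there by $4\pi\Delta C_2/(T_2H_c)$.

### Comparison of the pure s- and d-wave jumps.

For an energy-independent Fermi surface distribution, anisotropy lowers the jump [12]. Ref. [1] found the opposite ordering and attributed it to the vHs. With self-consistent gap amplitudes this reversal never takes place.

**Theorem 2.** *Let $\mu=0$. For every $\omega_c$ and every common value of $T_c$, one has $\Delta C_d<\Delta C_s$.*

*Proof.* Here $x=y=0$. Put $c=\langle YA\rangle/\langle A\rangle$ and $e=\langle Y^2A\rangle/\langle A\rangle$. By Eq. (10) we must show that $\langle Y^2B\rangle/\langle B\rangle>c^2$.

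Let a prime denote $d/dX$. Differentiating Eq. (8) gives
$$Xn_0'=-\frac{\mathbf E-X\mathbf K}{4(1-X)}\in[-n_0/2,\,0),\qquad n_1'=(1-X)n_0',$$
and hence
$$3(n_0-n_2)'=(5X-2)Xn_0'-4n_1-2(1-X)n_0<0 .$$
So $n_0-n_2$, restricted to $a<\omega_c$, is a positive superposition of indicator functions of intervals $[0,\ell]$. Eq. (3) then gives $12T\langle(1-Y^2)B\rangle\le\kappa\langle(1-Y^2)A\rangle$. Since also $12TB\ge A$,
$$\frac{\langle Y^2B\rangle}{\langle(1-Y^2)B\rangle}\ge\frac1\kappa\,\frac e{1-e}. \tag{15}$$

Next, $3m_2=4(1+a^2)m_1-(1-a^2)^2$. At fixed $m_1$ the right side increases with $a$, and Eq. (9) gives $a\ge(1-\sqrt{2m_1})_+$. Therefore $m_2\ge\Psi(m_1)$, where
$$\Psi(m)=\tfrac43m^2\quad(m\le\tfrac12),\qquad \Psi(m)=\tfrac13(4m-1)\quad(m\ge\tfrac12).$$
The function $\Psi$ is convex, so $e\ge\Psi(c)$ by Jensen's inequality. Furthermore
$$\frac{\Psi(c)}{1-\Psi(c)}\ge\frac43\,\frac{c^2}{1-c^2}.$$
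This is immediate for $c\le1/2$. For $1/2\le c<1$ it reduces to $9c-4c^2-3\ge0$, which holds there. As $\kappa<4/3$, the left side of Eq. (15) exceeds $c^2/(1-c^2)$, which is the claim. ∎

### Size of the second jump at weak coupling.

Now fix $\omega_c$, let $T_c\to0$, and put $L=\ln(1/T_c)$. Let $\delta(\theta)$ be the usual BCS gap in units of $T_c$ at $T=\theta T_c$. It is the zero of
$$I_\theta(\delta)=\int_{\mathbb R}[K(\theta,s^2+\delta^2)-K(1,s^2)]\,ds .$$
In particular $I_0(\delta)=\ln(\delta_0/\delta)$, where $\delta_0=\pi e^{-\gamma}$ and $\gamma$ is Euler's constant. Let $\mathcal A(b)$ and $\mathcal B(b)$ be the integrals over $s\in\mathbb R$ of $A$ and $B$, taken at temperature $\theta$ and $u=s^2+\delta(\theta)^2b^2$.

**Theorem 3.** *Let $\mu=0$. In the statements on jumps, $T_2=\theta T_c$ with $\theta\in(0,1)$ fixed.*

*(i) If $T_d>T_s$, the second transition exists exactly when $\ln(T_d/T_s)<(2+o(1))/L$. Moreover*
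$$L\frac{\Delta C_2}{\Delta C_1}\to J(\theta)=\frac{7\zeta(3)\,\theta}{4\pi^2}\,\frac{\Big(\int_0^1\big[\mathcal A(b)-b^2\mathcal B(b)\mathcal A(1)/\mathcal B(1)\big]db\Big)^2}{\int_0^1(1-b^2)\mathcal B(b)\,db},\qquad J(1^-)=\frac43 .$$

*(ii) If $T_s>T_d$, a second transition requires $\ln(T_s/T_d)=O(L^{-2})$, and $\Delta C_2/\Delta C_1=O(L^{-3})$.*

*Proof.* For later use we allow $\mu=\pi\nu T_c$ with $\nu$ fixed. Eq. (8) gives $n_0=\frac12\ln(4/a)+O(a)$ and $n_0-n_1=1+O(a)$. Hence, whenever $|f(s)|\le\text{const}\,(1+|s|)^{-3}$,
$$\begin{aligned}\langle f(\xi/T_c)\rangle&=\frac{2T_c}{\pi^2}\Big[\int_{\mathbb R}f(s)\big(L+\ln4-\ln|s+\pi\nu|\big)ds+O(T_c)\Big],\\ \langle Wf(\xi/T_c)\rangle&=\frac{4T_c}{\pi^2}\Big[\int_{\mathbb R}f(s)\,ds+O(T_c)\Big].\end{aligned} \tag{16}$$
Two further facts will be used.

- We have $W\rho\ge1$, and the total mass of $W\rho\,db$ tends to 1 as $a\to0$. So this measure converges in total variation to $db$ on $[0,1]$.
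- Replacing $Y$ by 1 in the kernels below costs an error proportional to $W$. By Eq. (16), such an error carries no factor $L$.

Subtract from the gap equation of either pure branch its value at $T_c$. Eq. (16) then gives $I_\theta(\delta)=O(1/L)$ for the scaled amplitude $\delta=\sqrt x/T_c$ or $\sqrt y/T_c$. The gap equation is strictly monotone in $\delta$, so $\delta\to\delta(\theta)$.

(i) On the d-branch $\langle YK\rangle$ is constant. Therefore
$$\chi_s(0)-\chi_s(T_d)=\langle W[K(0,\xi^2+yY)-K(T_d,\xi^2)]\rangle\to\frac4{\pi^2}\int_0^1I_0(\delta_0b)\,db=\frac4{\pi^2}.$$
The singularity of the integrand at the nodes is integrable, and $W\rho$ is bounded near them. On the other hand,
$$V_s^{-1}-\chi_s(T_d)=\int_{T_s}^{T_d}\langle A(\xi^2)\rangle\,dT=\frac2{\pi^2}\int_{T_s}^{T_d}\big[\ln(1/T)+O(1)\big]\frac{dT}T .$$
The criterion of Theorem 1 now gives the stated threshold.

For the jump, the identity $1=W+Y$ gives
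$$D_d=\langle WA\rangle-\frac{\langle YA\rangle\langle WYB\rangle}{\langle Y^2B\rangle},\qquad S_d=\langle W^2B\rangle-\frac{\langle WYB\rangle^2}{\langle Y^2B\rangle}.$$
Here $\langle YA\rangle/\langle Y^2B\rangle\sim T_c\mathcal A(1)/\mathcal B(1)$, and the last term of $S_d$ is of relative order $1/L$. The averages containing $W$ become integrals over $b$. Finally $\Delta C_1\sim16LT_c/(7\zeta(3))$. Inserting these limits in Eq. (11) gives $J(\theta)$. As $\theta\to1$, $\mathcal A\to1$ and $\mathcal B\to7\zeta(3)/(8\pi^2)$, so $J\to4/3$.

(ii) In the same way,
$$\chi_d(0)-\chi_d(T_s)=-\frac4{\pi^2}\big[I_0(\delta)+O(T_c)\big]=O(1/L),$$
while $V_d^{-1}-\chi_d(T_s)\ge\text{const}\cdot L\ln(T_s/T_d)$. This proves the first claim.

On the s-branch, let $\Lambda_A$ and $\Lambda_B$ be the means of $\ln|s+\pi\nu|$, $s=\xi/T_c$, with the normalized weights $A\,ds$ and $B\,ds$ on $\mathbb R$. Eq. (16) gives
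$$D_s=\langle WA\rangle\Big[\frac{\langle A\rangle/\langle WA\rangle}{\langle B\rangle/\langle WB\rangle}-1\Big]=\langle WA\rangle\,\frac{\Lambda_B-\Lambda_A+o(1)}L . \tag{17}$$
So $D_s=O(1/(LT_c))$. Also $S_s=\langle W^2B\rangle-\langle WB\rangle^2/\langle B\rangle$ is of exact order $T_c^{-2}$, and $\Delta C_1$ is of exact order $LT_c$. Eq. (11) completes the proof. ∎

The vHs therefore hides the second peak. At the saddle points $\phi^2=1$, so there the two channels are indistinguishable. These points enhance the first jump logarithmically but not the second. This gives a quantitative form, for this model, to the observation of Ref. [9].

### Three jumps close to the van Hove filling.

If the distribution of $\phi$ did not depend on energy, $D_s$ would vanish identically. Its sign is thus a pure band structure effect, and near the vHs it can change along the branch.

**Theorem 4.** *Fix $\omega_c$ and $\nu\in[e^{-\gamma},1]$, and let $|\mu|=\pi\nu T_s$. For every sufficiently small $T_s$ there is an open interval of $V_d$ with the following behavior on cooling. The gap appears as a pure s-wave at $T_c=T_s$, then becomes $s\pm id$, and finally returns to a pure s-wave, which persists down to $T=0$. The specific heat has at least three jumps, and at the last one it drops on cooling.*

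*Proof.* By symmetry take $\mu>0$. We determine the sign of $D_s$ at both ends of the s-branch.

*At $T=T_s$.* Let $j$ run over the positive odd integers, and let $\psi$ be the digamma function. The standard Fermi integral gives
$$\Lambda_A=\ln2\pi+\operatorname{Re}\psi\Big(\frac{1+i\nu}2\Big)=\ln\pi-\gamma-\ln2+\sum_j\frac{2\nu^2}{j(j^2+\nu^2)} .$$
Differentiating the identity
$$\int_{\mathbb R}\frac{\ln|s+m|}{\omega^2+s^2}\,ds=\frac{\pi}{2\omega}\ln(\omega^2+m^2)$$
with respect to $\omega$, and summing over Matsubara frequencies, gives
$$\Lambda_B=\ln\pi+\Big(\sum_jj^{-3}\Big)^{-1}\sum_jj^{-3}\Big[\frac12\ln(j^2+\nu^2)-\frac{j^2}{j^2+\nu^2}\Big].$$
For $\nu\le1$ the bracket increases with $j$, so it may be replaced by its value at $j=1$. Using $\sum_{j\ge3}j^{-3}<0.052$, we find
$$\Lambda_B-\Lambda_A\ge\gamma+\ln2-2+\tfrac12\ln(1+\nu^2)+\frac1{1+\nu^2}-0.104\,\nu^2 .$$
The right side decreases on $[0,1]$ and exceeds $0.01$ at $\nu=1$. By Eq. (17), $D_s(T_s)>0$ for small $T_s$.

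*As $T\to0$ at fixed $T_s$.* The normalized weight $A$ concentrates at $\xi=0$, where the densities of states are continuous because $\mu\ne0$. Hence
$$\frac{\langle A\rangle}{\langle WA\rangle}\to\frac{n_0(\mu)}{n_0(\mu)-n_1(\mu)} .$$
Meanwhile $B\to1/(4E^3)$ uniformly. So the limit of $D_s/\langle WA\rangle$ is given by Eq. (17), with $\Lambda_A=\ln\pi\nu$ and with $\Lambda_B$ computed from the weight $(s^2+\delta_0^2)^{-3/2}$. We use the integral
$$\frac12\int_{\mathbb R}\frac{\ln|s+p|}{(1+s^2)^{3/2}}\,ds=\frac{p\operatorname{arsinh}p}{\sqrt{1+p^2}}-\ln2 .$$
Both sides agree at $p=0$. The equality of their $p$-derivatives follows by differentiating, with respect to $\delta$, the principal value formula
$$\mathrm{P}\!\int_{\mathbb R}\frac{ds}{(s+p)\sqrt{s^2+\delta^2}}=\frac{2\operatorname{arsinh}(p/\delta)}{\sqrt{p^2+\delta^2}} .$$
With $p=\pi\nu/\delta_0=\nu e^\gamma\ge1$ we obtain
$$\Lambda_B-\Lambda_A=\Phi(p)\equiv\frac{p\operatorname{arsinh}p}{\sqrt{1+p^2}}-\ln2p .$$
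The derivative $\Phi'$ has the sign of the increasing function $p\operatorname{arsinh}p/\sqrt{1+p^2}-1$. So $\Phi$ first decreases and then increases to $\Phi(\infty)=0$. Since $\Phi(1)<-0.06$, $\Phi$ is negative for all $p\ge1$. Thus, for small $T_s$, $D_s<0$ at all sufficiently low temperatures.

*Conclusion.* By Eq. (6), $\chi_d$ has an interior maximum that exceeds both $\chi_d(0)$ and $\chi_d(T_s)$. It is analytic, and its derivative does not vanish near either end. It therefore has finitely many critical values.

Choose $V_d^{-1}$ in an open interval that lies above both end values, lies below the maximum, and contains no critical value. Then $T_d<T_s$, and the s-branch is the equilibrium near $T_c$ and near $T=0$. The highest and the lowest roots of $\chi_d=V_d^{-1}$ are distinct and simple. Just beyond each of them the s-branch is no longer the equilibrium, while $x>0$ by continuity, so the state is mixed. Eq. (11) gives a nonzero jump at both roots, with the larger specific heat on the mixed side. ∎

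## 4. Conclusions.

At the van Hove filling, the sequence of phases of the two-channel BCS model has been determined for all couplings and cut-offs. The subdominant susceptibility grows strictly on cooling. There is therefore no reentrance, and the specific heat has one or two jumps.

Self-consistency changes the picture of Ref. [1] in two ways. The d-wave jump is always the smaller of the two pure jumps. At weak coupling the double peak needs nearly degenerate channels, and its second step is logarithmically small.

The bound of two jumps is special to this filling. For $1.77\,T_c\le|\mu|\le\pi T_c$ and weak coupling, time reversal symmetry can be broken and then restored on cooling, through the energy dependence of the density of states alone.

This last result has limits. It is proved at fixed $\mu$ and for sufficiently small $T_c$, with no explicit threshold. It gives at least three jumps, and we have not shown that there are exactly three. By Eq. (17) the additional anomalies are small. Extended s-wave and triplet channels, competing orders and fluctuations lie outside the model.
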